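\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{fixed}}
\newtheorem*{introC}{Proposition \ref{cover}}
\newtheorem*{introD}{Proposition \ref{gaps}}

\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Po}{\mathcal P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\operatorname{rank}_p}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{On the $p$-rank of subspace designs}
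\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The code spanned by the blocks of a subspace design lies in the code spanned by
all subspaces of the same dimension. Dela Cruz and Wassermann asked whether the
two codes always coincide, and conjectured that a subspace design has the least
$p$-rank among the designs with its parameters. We answer the question in the
negative and disprove the conjecture, over every finite field and for every
strength $t\geq2$. We construct pairs of simple subspace designs on $N$ points,
with the same parameters, whose $p$-ranks are at most $N^{1-\delta}$ and at
least $N-N^{1-\delta}$. The designs of small rank are obtained by placing the
blocks on curves parametrized by linearized polynomials.

\medskip\noindent\textsc{Résumé.}
Pour tout corps fini et tout $t\geq2$, on construit des paires de $t$-designs
simples de sous-espaces sur $N$ points, de mêmes paramètres, dont les $p$-rangs
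valent respectivement au plus $N^{1-\delta}$ et au moins $N-N^{1-\delta}$. Cela
répond à une question de dela Cruz et Wassermann et réfute leur conjecture de
minimalité.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $V$ be an $\F_q$-vector space of
dimension $v$. Its \emph{points} are its $N=(q^v-1)/(q-1)$ subspaces of
dimension one. A $t$-$(v,k,\lambda)_q$ \emph{design} is a set $\D$ of
$k$-dimensional subspaces, called blocks, such that every $t$-dimensional
subspace lies in exactly $\lambda\geq1$ blocks. Repeated blocks are never
allowed in this article. The \emph{code} $C(\D)\subset\F_p^N$ is spanned by the
incidence vectors of the blocks, viewed as sets of points. Its dimension is the
$p$-rank $\rk\D$.

The set $\G=\G(v,k)$ of all $k$-dimensional subspaces is the \emph{geometric}
design. Hamada computed its $p$-rank \cite{Ham68}, and the dual of its code is a
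classical majority-logic decodable code \cite{Rud67}. Other designs with $t=2$
were found by Thomas \cite{Tho87} and Itoh \cite{Ito98}, among others. They exist
for every $t$ by Fazeli, Lovett and Vardy \cite{FLV14}, and for all admissible
parameters in large dimension by Keevash, Sah and Sawhney \cite{KSS25}.

Dela Cruz and Wassermann \cite{dCW21} use these designs to lower the cost of
majority-logic decoding. Since $C(\D)\subset C(\G)$, one always has
$$\rk\D\leq\rk\G .$$
In \cite[Section 7]{dCW21} they ask whether equality always holds. They also
formulate a \emph{generalized Hamada conjecture}: the $p$-rank of a subspace
design is minimal among the combinatorial $2$-designs with the same parameters.
Here $t\geq2$ is understood. We show that both statements fail, and that the
two ranks can lie at opposite ends of the interval $[0,N]$.

\begin{introA}
Fix $q$, $t\geq2$ and $m\geq3$. There are an integer $c$ and a real number
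$\delta>0$ with the following property. For every sufficiently large $v$, and
for $k=\lceil v/m\rceil-c$, there are two $t$-$(v,k,\lambda)_q$ designs $\D$
and $\D'$, with the same $\lambda$, such that
$$\rk\D\leq N^{1-\delta},\qquad \rk\D'=\rk\G\geq N-N^{1-\delta}.$$
\end{introA}

Equality also fails when $k$ and $\lambda$ stay fixed. In that case
$N-\rk\G=O\bigl(v^{(k-1)(q-1)}\bigr)$. For other designs the exponent can be
exponential in $k$.

\begin{introB}
Fix $q$, and suppose that $t=2$ and $k\geq3$, or that $t\geq2$ and $k>3t$. Put
$D=q^{k-t+1}-1$. There are integers $a$ and $\lambda$ such that, for every
$m\geq2$, some $t$-$(am,k,\lambda)_q$ design $\D$ satisfies
$$N-\rk\D\geq\binom{m+D-1}{D}.$$
In particular $\rk\D<\rk\G$ for all large $m$.
\end{introB}

To build these designs, we take $V=\F_Q^m$ with $Q=q^a$, and consider the maps
$$\F_Q\to V,\qquad x\mapsto u_0x+u_1x^q+\cdots+u_{t-1}x^{q^{t-1}}\qquad(u_i\in V).$$
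Those which admit no common right factor form, up to a change of variable, a set
$\Psi_t$. Each $\psi\in\Psi_t$ has a $q$-degree $\deg\psi\leq t-1$ and an image
$Y_\psi$ of dimension $a$ over $\F_q$. With suitable weights, these images cover
the $t$-dimensional subspaces uniformly.

\begin{introC}
Suppose $a\geq t$, and put $I=\prod_{i=0}^{t-1}(Q-q^i)$. There are integers
$w_0,\dots,w_{t-1}$ between $1$ and $I$ such that every $t$-dimensional
$\F_q$-subspace $T\subset V$ satisfies
$$\sum_{\psi\in\Psi_t,\ T\subset Y_\psi}w_{t-1-\deg\psi}=I .$$
\end{introC}

We then fill each $Y_\psi$ with the prescribed number of disjoint designs. A
polynomial of low degree on $V$ has low degree along each curve, so it sums to
zero on every block. The same holds for all its Frobenius twists. When $k$ is
close to $a$, these twists account for almost all monomials.

\begin{introD}
Let $\D$ be a set of $\F_q$-subspaces of $\F_Q^m$ of dimension $a-c\geq2$,
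carried by curves of degree at most $t-1$. Put $L=c+t+\lceil\log_qm\rceil$. Then
$$\rk\D\leq Q^m\bigl(1-q^{-mL}\bigr)^{\lfloor a/L\rfloor}.$$
\end{introD}

Several ingredients come from earlier work. For $t=2$, the idea of combining
orbits of a linear group over $\F_Q$ with designs on the $\F_Q$-lines is Itoh's
\cite{Ito98}; see also \cite{BKKNW19}. Interpolation by linearized polynomials
is the basis of the subspace codes of Kötter and Kschischang \cite{KK08}.
Counting exponents with a run of zero digits is the method by which Guo,
Kopparty and Sudan \cite{GKS13} obtain lifted codes of rate close to one. The
designs placed on the individual curves come from \cite{KSS25}. What we add is
the weighted covering by curves, which works for every $t$, and the consequences
for the $p$-rank.

Our values of $\lambda$ are smaller than that of $\G$. The results therefore say
nothing about Hamada's original conjecture \cite{Ham73}, which concerns designs
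having exactly the parameters of $\G$.

\subsection*{Plan of the article}
Section 2 collects the facts on designs that we need, and shows how to reach the
rank of $\G$ by taking translates. Additive curves are studied in Section 3, and
the designs they carry are constructed in Section 4. Section 5 bounds the ranks
of these designs. The two theorems are proved in Section 6, which ends with a
conjecture. A counting lemma on linearized polynomials is proved in the appendix.

\section{Subspace designs and their codes}

Dimensions are taken over $\F_q$ unless otherwise stated. The Gaussian
coefficient $\gb{v}{k}$ counts the $k$-dimensional subspaces of $V$, and
$\gb{v}{k}\geq q^{k(v-k)}$. A $t$-$(v,k,\lambda)_q$ design is also an
$s$-$(v,k,\lambda_s)_q$ design for $0\leq s\leq t$, with
$$\lambda_s=\lambda\gb{v-s}{t-s}\Big/\gb{k-s}{t-s}.$$

\subsection{Existence, restriction and duality}

\begin{theo}[Keevash--Sah--Sawhney \cite{KSS25}]\label{kss}
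Fix $q$, $k>t\geq1$ and $\lambda\geq1$. If $a$ is sufficiently large and
$\gb{k-i}{t-i}$ divides $\lambda\gb{a-i}{t-i}$ for $0\leq i<t$, then a
$t$-$(a,k,\lambda)_q$ design exists.
\end{theo}

The divisibility conditions hold for every $a$ when
$\lambda=\prod_{i<t}\gb{k-i}{t-i}$. This gives:

\begin{coro}\label{small}
Fix $q$ and $k>t\geq1$. For every large $a$ there is a $t$-design with blocks of
dimension $k$ in $\F_q^a$, having $O(q^{ta})$ blocks.
\end{coro}

The next lemma is classical; see \cite{Suz90}. We include a short proof.

\begin{lemm}\label{inter}
Let $\D$ be a $t$-$(v,k,\lambda)_q$ design. Let $T\subset W$ be subspaces with
$\dim T=i$ and $\dim W=v-j\geq k$, where $i+j\leq t$. The number of blocks $B$
with $T\subset B\subset W$ is $\rho\lambda$, where $\rho>0$ depends only on
$q,t,v,k,i,j$.
\end{lemm}

\begin{proof}
The cardinality $|B\cap W|$ belongs to $\{q^{k-j},\dots,q^k\}$, and equals $q^k$
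exactly when $B\subset W$. So the indicator of the condition $B\subset W$ is a
polynomial of degree at most $j$ in $|B\cap W|$, with coefficients depending only
on $q,k,j$. For $0\leq l\leq j$ we have
$$\sum_{B\in\D,\ B\supset T}|B\cap W|^l
=\sum_{(y_1,\dots,y_l)\in W^l}\lambda_{\dim(T+\langle y_1,\dots,y_l\rangle)} .$$
The right side is $\lambda$ times a number depending only on $q,t,v,k,i,j,l$.
Finally $\rho>0$, since $T$ and $W$ can be chosen around a given block.
\end{proof}

We use two cases. First, the blocks contained in a subspace $W$ of codimension
$j$, with $\dim W\geq k$, form a design $\D|_W$ of any strength $i\leq t-j$. Its
index is a fixed multiple of $\lambda$. Second, if $k\leq v-t$, take $i=0$ and
$j=t$. The annihilators of the blocks then form a $t$-design in $V^*$, with
blocks of dimension $v-k$, called the \emph{dual} design.

\subsection{The rank of the geometric design}

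Write $q=p^h$. For $d\in\{0,\dots,q-1\}^v$, let $|d|$ be the sum of its
coordinates. Let $d^{(j)}$ be obtained by rotating the $h$ base-$p$ digits of
each coordinate by $j$ places. Hamada's formula can be stated as follows.

\begin{theo}[Hamada \cite{Ham68}; see also \cite{CSX06}]
The number $N-\rk\G(v,k)$ is the number of nonzero $d\in\{0,\dots,q-1\}^v$ such
that $q-1$ divides $|d|$ and $\min_j|d^{(j)}|<k(q-1)$.
\end{theo}

\begin{coro}\label{geom}
For fixed $q$ and $k$, one has $N-\rk\G=O\bigl(v^{(k-1)(q-1)}\bigr)$. If
$k\leq v/3$, one has $N-\rk\G\leq h\,q^ve^{-v/18}$.
\end{coro}

\begin{proof}
All the $|d^{(j)}|$ are divisible by $q-1$ as soon as $|d|$ is. Hence $N-\rk\G$
is at most $h$ times the number of $d$ with $|d|\leq(k-1)(q-1)$. The first bound
follows. For a uniformly random $d$, the numbers $d_i/(q-1)$ are independent, lie
in $[0,1]$ and have mean $1/2$. By Hoeffding's inequality, their sum is at most
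$v/3$ with probability at most $e^{-v/18}$.
\end{proof}

\subsection{Disjoint translates}

A \emph{translate} of $\D$ is a design $g\D$ with $g\in\GL(V)$. The union of $M$
pairwise disjoint translates of a $t$-$(v,k,\lambda)_q$ design is a
$t$-$(v,k,M\lambda)_q$ design.

\begin{lemm}\label{translates}
Let $\D$ be a design with $b$ blocks of dimension $k$ in $V$, and let $M\geq1$.
\begin{enumerate}
\item If $Mb^2<\gb{v}{k}$, then $\D$ has $M$ pairwise disjoint translates.
\item If $M\geq N$ and $NMb^2<\gb{v}{k}$, they can be chosen so that the code of
their union is $C(\G)$.
\end{enumerate}
\end{lemm}

\begin{proof}
We choose the translates one at a time. Let $\mathcal S$ be the union of those
already chosen, so that $|\mathcal S|\leq Mb$. For a uniformly random $g$, the
image of each block is uniformly distributed. Hence $g\D$ meets $\mathcal S$ with
probability at most $Mb^2/\gb{v}{k}$. This proves (1).

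For (2), suppose that $C(\mathcal S)\neq C(\G)$. Let $\varepsilon$ be the
proportion of $k$-dimensional subspaces whose incidence vector is not in
$C(\mathcal S)$. Choose $B_1,\dots,B_r$, with $r\leq N$, whose vectors form a
basis of $C(\G)$. For every $g$, the vectors of the $gB_i$ form a basis too, so
one of them is not in $C(\mathcal S)$. Averaging over $g$ gives
$r\varepsilon\geq1$.

Thus $g\D$ has a block outside $C(\mathcal S)$ with probability at least $1/N$,
and it meets $\mathcal S$ with probability less than $1/N$. Some translate
disjoint from $\mathcal S$ therefore enlarges the code. After at most $N$ steps
the code is $C(\G)$. The remaining translates are chosen as in (1).
\end{proof}

To prove Theorem \ref{main}, it now suffices to find a design of small rank whose
index is a large multiple of that of another design with few blocks.

\section{On additive curves}

In Sections 3 to 5 we fix $t\geq2$, $a\geq t$ and $Q=q^a$, and we take
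$V=\F_Q^m$, so that $v=am$.

\subsection{Primitive parametrizations}

Let $\Po$ be the ring of $q$-polynomials $g=\sum g_ix^{q^i}$ over $\F_Q$, with
composition as product. We write $\deg g$ for the largest $i$ with $g_i\neq0$.
Let $\Po_j$ consist of $0$ and of the elements of degree at most $j$. We use two
standard facts \cite{Ore33}.
\begin{enumerate}
\item The ring $\Po$ is a domain in which degrees add. Its units are the $\gamma
x$ with $\gamma\in\F_Q^*$, and its left ideals are principal.
\item If $x_1,\dots,x_s\in\F_Q$ are independent over $\F_q$, the evaluation map
$\Po_j\to\F_Q^s$ is surjective for $s\leq j+1$ and injective for $s\geq j+1$.
\end{enumerate}

An element $\varphi=(\varphi_1,\dots,\varphi_m)$ of $\Po^m$ defines an
$\F_q$-linear map $\F_Q\to V$. Its degree is the largest degree of a component.

\begin{defi}
An element $\psi\in\Po^m$ is \emph{primitive} if $\sum_iu_i\circ\psi_i=x$ for
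some $u_i\in\Po$. We fix a set $\Psi$ of representatives of the primitive
elements modulo $\psi(x)\sim\psi(\gamma x)$, $\gamma\in\F_Q^*$. We denote by
$\Psi_t$ the set of $\psi\in\Psi$ of degree at most $t-1$, and we put
$Y_\psi=\psi(\F_Q)$.
\end{defi}

A primitive element has a polynomial left inverse. In particular it is injective,
and $\dim Y_\psi=a$.

\begin{lemm}\label{factor}
Every nonzero $\varphi\in\Po^m$ is uniquely of the form $\psi\circ g$ with
$\psi\in\Psi$ and $g\in\Po\setminus\{0\}$. One has
$\deg\varphi=\deg\psi+\deg g$.
\end{lemm}

\begin{proof}
Let $g$ generate the left ideal $\sum_i\Po\circ\varphi_i$, and write
$\varphi_i=\psi_i\circ g$. Cancelling $g$ in a relation
$\sum u_i\circ\varphi_i=g$ shows that $\psi$ is primitive. Conversely, if
$\varphi=\psi\circ g$ with $\psi$ primitive, then $g$ generates that ideal. So $g$
is determined up to a unit on the left, and exactly one choice puts $\psi$ in
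$\Psi$. The formula for the degree follows from (1).
\end{proof}

\begin{lemm}\label{bezout}
If $\psi$ and $\psi'$ are distinct elements of $\Psi_t$, then
$\dim(Y_\psi\cap Y_{\psi'})\leq2t-2$.
\end{lemm}

\begin{proof}
Work over an algebraic closure of $\F_Q$. The polynomial map
$\psi:\mathbb A^1\to\mathbb A^m$ has a left inverse $u$, so it is a closed
immersion. Its image is an irreducible curve of degree at most $q^{t-1}$, and the
same holds for $\psi'$. If the two curves were equal, we would have
$\psi'=\psi\circ(u\circ\psi')$ with $u\circ\psi'\in\Po$, contrary to Lemma
\ref{factor}. They are therefore distinct. By Bézout's inequality
\cite[Example 12.3.1]{Ful98}, they have at most $q^{2t-2}$ common points.
\end{proof}

\subsection{The weighted covering}

Let $z_1,\dots,z_t\in\F_Q$ be independent over $\F_q$. For $0\leq j\leq t-1$, put
\begin{equation}\label{weight}
w_j=\#\bigl\{(g,x_1,\dots,x_t)\in\Po_j\times\F_Q^t:\ g(x_i)=z_i
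\text{ for all }i\bigr\}.
\end{equation}
By Lemma \ref{indep} in the appendix, this number does not depend on the $z_i$.

\begin{prop}\label{cover}
Put $I=\prod_{i=0}^{t-1}(Q-q^i)$. Then $1\leq w_j\leq I$ for all $j$, and every
$t$-dimensional subspace $T\subset V$ satisfies
$$\sum_{\psi\in\Psi_t,\ T\subset Y_\psi}w_{t-1-\deg\psi}=I .$$
\end{prop}

\begin{proof}
The integer $I$ counts the independent $t$-tuples in $\F_Q$. In \eqref{weight}
the $x_i$ are necessarily independent, and they determine $g$ by (2). Hence
$w_j\leq I$. The choice $g=x$ gives $w_j\geq1$.

Let $y_1,\dots,y_t$ be a basis of $T$. We count in two ways the tuples
$(\varphi,x_1,\dots,x_t)$ such that $\varphi\in\Po_{t-1}^m$ and
$\varphi(x_i)=y_i$ for all $i$. The $x_i$ must be independent. By (2), applied to
each coordinate, every independent tuple occurs with exactly one $\varphi$. So
there are $I$ tuples in all.

Now write $\varphi=\psi\circ g$ as in Lemma \ref{factor}. Then $\psi\in\Psi_t$
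and $T\subset Y_\psi$. For such a $\psi$, the elements $z_i=\psi^{-1}(y_i)$ are
independent. The remaining conditions are $g\in\Po_{t-1-\deg\psi}$ and
$g(x_i)=z_i$, and they force $g\neq0$. They have $w_{t-1-\deg\psi}$ solutions.
\end{proof}

\section{Designs carried by curves}

\begin{defi}
A set of subspaces of $V$ is \emph{carried by curves of degree at most $d$} if
each of its members lies in $\varphi(\F_Q)$ for some $\varphi\in\Po_d^m$ which is
injective on $\F_Q$.
\end{defi}

\subsection{The general construction}

\begin{prop}\label{general}
Let $k\geq2t-1$ and $\mu\geq1$. Suppose that $\F_Q$ has a $t$-$(a,k,\lambda')_q$
design $\E$ with $b$ blocks, and that $\mu Ib^2<\gb{a}{k}$. Then $V$ has a
$t$-$(am,k,\mu I\lambda')_q$ design carried by curves of degree at most $t-1$. It
has at most $\mu IbQ^{mt}$ blocks.
\end{prop}

\begin{proof}
By Lemma \ref{translates}(1), there are pairwise disjoint translates
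$\E_1,\dots,\E_{\mu I}$ of $\E$. Put
$$\D=\bigcup_{\psi\in\Psi_t}\ \bigcup_{i=1}^{\mu w_{t-1-\deg\psi}}\psi(\E_i).$$
This is well defined, because $w_j\leq I$. The union is disjoint. For a single
$\psi$, this follows from the injectivity of $\psi$. For two different ones, it
follows from Lemma \ref{bezout}, since $k>2t-2$.

Let $T$ have dimension $t$. It lies in exactly $\lambda'$ blocks of $\psi(\E_i)$
if $T\subset Y_\psi$, and in none otherwise. By Proposition \ref{cover}, it lies
in exactly $\mu I\lambda'$ blocks of $\D$. The bound on the number of blocks
follows from $|\Psi_t|\leq Q^{mt}$.
\end{proof}

\subsection{The case of strength two}

For $t=2$, a single orbit of $\GL_m(\F_Q)$ suffices outside the $\F_Q$-lines.
This variant of the construction in \cite{Ito98} reaches every $k\geq3$.

\begin{prop}\label{two}
Fix $q$ and $k\geq3$. There are $a\geq k$ and $\lambda$ such that, for every
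$m\geq2$, the space $\F_{q^a}^m$ has a $2$-$(am,k,\lambda)_q$ design carried by
curves of degree at most $1$.
\end{prop}

\begin{proof}
Take $a\equiv k\pmod{k(k-1)}$. Then $k\mid a$ and $k-1\mid a-1$, so the
divisibility conditions of Theorem \ref{kss} hold for $t=2$ and every $\lambda$.
We take $a$ so large that $2$-$(a,k,\lambda)_q$ designs exist for all
$1\leq\lambda\leq(q^k-1)(q^k-q)$.

Choose a $k$-dimensional subspace $H\subset\F_Q$, and put
$U=\{(x,x^q):x\in H\}\subset\F_Q^2$. Two vectors of $U$ that are independent over
$\F_q$ are independent over $\F_Q$, because $x_1x_2^q-x_2x_1^q\neq0$ for
independent $x_1,x_2$. Let $\D_0$ be the set of the images $\gamma(U)$ under the
injective $\F_Q$-linear maps $\gamma:\F_Q^2\to V$. It is carried by curves of
degree $1$.

Let $T\subset V$ have dimension $2$. If $T$ lies in an $\F_Q$-line, no member of
$\D_0$ contains it. Otherwise, the members containing $T$ are images of $U$ under
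isomorphisms from $\F_Q^2$ onto the $\F_Q$-span of $T$. Identify this span with
$\F_Q^2$ by a basis of $T$. We see that their number $\lambda$ depends neither on
$T$ nor on $m$. An isomorphism $\gamma$ with $T\subset\gamma(U)$ is determined by
the preimage of that basis, which can be any independent pair in $U$. Hence
$1\leq\lambda\leq(q^k-1)(q^k-q)$.

Now add to $\D_0$ the blocks of a $2$-$(a,k,\lambda)_q$ design on each $\F_Q$-line
of $V$. These lines meet only in $0$ and are curves of degree $0$. The result is
the required design.
\end{proof}

\section{Frobenius twists of monomials}

Extending scalars does not change a rank, so we work with $\F_Q$-valued functions
on the points of $V$. Such a function is \emph{orthogonal} to a subspace $B$ if
its sum over the points of $B$ is zero. The functions orthogonal to all members
of $\D$ form a space of dimension $N-\rk\D$.

The monomials $x^d=x_1^{d_1}\cdots x_m^{d_m}$, with $0\leq d_i\leq Q-1$, form a
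basis of the functions $V\to\F_Q$. Call $d$ \emph{admissible} if $d\neq0$ and
$q-1$ divides $|d|=\sum d_i$. The admissible monomials form a basis of the
functions that vanish at $0$ and are invariant under $\F_q^*$. They therefore
form a basis of the functions on points, and there are $N$ of them.

\begin{lemm}\label{lowdeg}
Let $\D$ be a set of $k$-dimensional subspaces carried by curves of degree at most
$t-1$. If $d$ is admissible and $q^{t-1}|d|\leq q^k-2$, then $x^d$ is orthogonal
to every member of $\D$.
\end{lemm}

\begin{proof}
Write a member as $B=\varphi(H)$, with $\varphi\in\Po_{t-1}^m$ injective and
$\dim H=k$. The sum of $x^d$ over the vectors of $B$ is $q-1$ times its sum over
the points of $B$. It equals $\sum_{z\in H}\varphi(z)^d$, and $\varphi(z)^d$ is a
polynomial in $z$ of ordinary degree at most $q^k-2$. So it suffices to show that
$\sum_{z\in H}z^n=0$ for $0\leq n\leq q^k-2$.

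The base-$q$ digits $n_l$ of such an $n$ have sum less than $k(q-1)$. Each
$z\mapsto z^{q^l}$ is $\F_q$-linear. Hence $z^n=\prod_l(z^{q^l})^{n_l}$ is a
polynomial of degree less than $k(q-1)$ in coordinates on $H\cong\F_q^k$. In each
of its monomials some variable has exponent less than $q-1$, so the sum over
$\F_q^k$ is zero.
\end{proof}

If $f$ is orthogonal to $B$, then so is $f^q$. On monomials, the operation
$f\mapsto f^q$ rotates the $a$ base-$q$ digits of each exponent by one place. A
run of zero digits can thus be moved to the top.

\begin{prop}\label{gaps}
Let $\D$ be a set of subspaces of $V$ of dimension $k=a-c\geq2$, carried by curves
of degree at most $t-1$. Put $L=c+t+\lceil\log_qm\rceil$. Then
$$\rk\D\leq Q^m\bigl(1-q^{-mL}\bigr)^{\lfloor a/L\rfloor}.$$
\end{prop}

\begin{proof}
Say that $d\in\{0,\dots,Q-1\}^m$ has a \emph{gap} if, for some
$0\leq j<\lfloor a/L\rfloor$, the base-$q$ digits of all the $d_i$ vanish in the
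positions $jL,\dots,jL+L-1$.

Let $d$ be admissible with a gap at $j$, and put $s=a-(j+1)L$. As a function,
$(x^d)^{q^s}=x^{d'}$, where $d'$ is admissible and every $d'_i$ is less than
$q^{a-L}$. Then
$$q^{t-1}|d'|<m\,q^{a-L+t-1}\leq q^{k-1}\leq q^k-2 .$$
By Lemma \ref{lowdeg}, the sum of $x^{d'}$ over the points of any member of $\D$
is zero. This sum is the $q^s$-th power of the corresponding sum for $x^d$. So
$x^d$ is orthogonal to every member of $\D$.

It follows that $\rk\D$ is at most the number of admissible $d$ without a gap.
For a uniformly random $d\in\{0,\dots,Q-1\}^m$, the $\lfloor a/L\rfloor$ possible
gaps are independent events of probability $q^{-mL}$. This gives the bound.
\end{proof}

\section{Comparison with the geometric design}

\subsection{Blocks of fixed dimension}

\begin{theo}\label{fixed}
Fix $q$, and suppose that $t=2$ and $k\geq3$, or that $t\geq2$ and $k>3t$. Put
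$D=q^{k-t+1}-1$. There are integers $a$ and $\lambda$ such that, for every
$m\geq2$, some $t$-$(am,k,\lambda)_q$ design $\D$ satisfies
$$N-\rk\D\geq\binom{m+D-1}{D}.$$
In particular $\rk\D<\rk\G$ for all large $m$.
\end{theo}

\begin{proof}
We first find designs carried by curves of degree at most $t-1$, with $a\geq k$
and $\lambda$ independent of $m$. For $t=2$ they are given by Proposition
\ref{two}. For $k>3t$, Corollary \ref{small} gives a design $\E$ in $\F_Q$ with
$b=O(Q^t)$ blocks. Since $I<Q^t$, we have $Ib^2=O(Q^{3t})$, whereas
$\gb{a}{k}\geq q^{-k^2}Q^k$. So Proposition \ref{general} applies with $\mu=1$,
once $a$ is large.

The integer $D$ is divisible by $q-1$ and is less than $Q$. Moreover
$q^{t-1}D=q^k-q^{t-1}\leq q^k-2$. By Lemma \ref{lowdeg}, all the
$\binom{m+D-1}{D}$ monomials of degree $D$ are orthogonal to the blocks. This
proves the inequality.

Finally,
$$D/(q-1)=1+q+\cdots+q^{k-t}\geq2(k-t)+1>k-1$$
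under either hypothesis. Thus $D>(k-1)(q-1)$, and the last assertion follows from
Corollary \ref{geom}.
\end{proof}

For example, take $q=2$, $t=2$ and $k=3$. The dual code of $\G$ has dimension
$O(v^2)$, while the dual code of $\D$ has dimension at least a constant times
$v^3$.

\subsection{Blocks of large dimension}

\begin{theo}\label{main}
Fix $q$, $t\geq2$ and $m\geq3$. There are an integer $c$ and a real number
$\delta>0$ with the following property. For every sufficiently large $v$, and
for $k=\lceil v/m\rceil-c$, there are two $t$-$(v,k,\lambda)_q$ designs $\D$
and $\D'$, with the same $\lambda$, such that
$$\rk\D\leq N^{1-\delta},\qquad \rk\D'=\rk\G\geq N-N^{1-\delta}.$$
\end{theo}

\begin{proof}
Put
$$s=t+m-1,\qquad c=3s+m+1,\qquad a=\lceil v/m\rceil,\qquad Q=q^a,\qquad\mu=Q^m.$$
We apply Sections 3 to 5 with $s$ in place of $t$; in particular $I<Q^s$. Implied
constants depend only on $q,t,m$, and $v$ is assumed large throughout.

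\smallskip\noindent\emph{Two designs in $\F_Q^m$.}
By Corollary \ref{small}, there is an $s$-design in $\F_q^a$ with $b=O(Q^s)$
blocks of dimension $c$. By Lemma \ref{inter}, its dual is an
$s$-$(a,k,\lambda')_q$ design with $b$ blocks. We have
$$\mu Ib^2=O(Q^{m+3s})<q^{-c^2}Q^c\leq\gb{a}{k}.$$
Apply Proposition \ref{general} with the multipliers $1$ and $\mu$. We obtain
$s$-designs $\D_1$ and $\D_\mu$ in $\F_Q^m$, of indices $I\lambda'$ and
$\mu I\lambda'$, carried by curves of degree at most $s-1$. The design $\D_1$ has
$q^{O(v)}$ blocks.

\smallskip\noindent\emph{Restriction.}
Choose an $\F_q$-subspace $W\subset\F_Q^m$ of dimension $v$. Its codimension is at
most $m-1=s-t$. By Lemma \ref{inter}, the restrictions $\D_1|_W$ and $\D_\mu|_W$
are $t$-designs on $W$, of indices $\kappa$ and $\lambda=\mu\kappa$ for some
$\kappa\geq1$. Put $\D=\D_\mu|_W$. From now on, $N$ and $\G$ refer to $W$.

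\smallskip\noindent\emph{The small rank.}
Let $L=c+s+\lceil\log_qm\rceil$, which does not depend on $v$. Proposition
\ref{gaps} gives
$$\rk\D\leq\rk\D_\mu\leq Q^m\bigl(1-q^{-mL}\bigr)^{\lfloor a/L\rfloor}.$$
We have $Q^m\leq q^mN$ and $a\geq v/m$. Hence $\rk\D\leq N^{1-\delta}$ for large
$v$, provided that $0<\delta<-\log_q(1-q^{-mL})/(mL)$.

\smallskip\noindent\emph{The large rank.}
We have $\mu\geq N$ and $N\mu\,|\D_1|^2=q^{O(v)}$. On the other hand
$\gb{v}{k}\geq q^{k(v-k)}$, and $k(v-k)$ grows quadratically in $v$. So Lemma
\ref{translates}(2) applies to $\D_1|_W$ with $M=\mu$. It gives a
$t$-$(v,k,\mu\kappa)_q$ design $\D'$ with $C(\D')=C(\G)$. Since $k\leq v/3$,
Corollary \ref{geom} gives $N-\rk\G\leq N^{1-\delta}$ for large $v$, provided that
$\delta<1/(18\ln q)$.
\end{proof}

As combinatorial $2$-designs on the points, $\D$ and $\D'$ have the same
parameters. The rank of $\D'$ is not minimal, so:

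\begin{coro}
The generalized Hamada conjecture of \cite{dCW21} is false for every prime power
$q$ and every strength $t\geq2$. It remains false if the comparison is restricted
to subspace designs.
\end{coro}

\begin{rema}
One cannot take $\delta>1/m$ in Theorem \ref{main}. Indeed, blocks whose vectors
form a basis of $C(\D)$ must cover all the points. Each block has fewer than $q^k$
points, so $\rk\D>N/q^k$. We do not know the best value of $\delta$.
\end{rema}

\begin{rema}
One-step majority-logic decoding of $C(\D)^\perp$ corrects
$\lfloor\lambda_1/2\lambda_2\rfloor$ errors \cite{Rud67}, and
$\lambda_1/\lambda_2=(q^{v-1}-1)/(q^{k-1}-1)$ is the same for $\D$ and for $\G$.
In Theorem \ref{main}, the code $C(\D)^\perp$ has rate tending to $1$, while
$C(\G)^\perp$ has rate tending to $0$. Locally decodable codes of high rate are
known from other sources \cite{GKS13}. The point here is that subspace designs
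give such codes too.
\end{rema}

Theorem \ref{fixed} leaves open the cases $3\leq t<k\leq3t$, where our argument
does not provide enough disjoint designs on the curves. We expect the same answer.

\begin{conj}
For every prime power $q$ and all $k>t\geq2$, there is a $t$-$(v,k,\lambda)_q$
design $\D$ with $\rk\D<\rk\G(v,k)$.
\end{conj}

\appendix
\section{On the images of linearized polynomials}

We keep the notation of Section 3. Kernels and images are taken in $\F_Q$.

\begin{lemm}\label{indep}
The number $w_j$ defined by \eqref{weight} does not depend on the independent
elements $z_1,\dots,z_t$.
\end{lemm}

\begin{proof}
Let $Z$ be the span of the $z_i$. A given $g\in\Po_j$ contributes $|\ker g|^t$ to
$w_j$ if $Z\subset\operatorname{im}g$, and nothing otherwise.

Equip $\F_Q$ with the nondegenerate form $\Tr(xy)$, where $\Tr$ is the trace to
$\F_q$. For $g=\sum_{i=0}^jg_ix^{q^i}$, put
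$\tilde g(y)=\sum_{i=0}^j(g_iy)^{q^{j-i}}$. The map $g\mapsto\tilde g$ is a
bijection of $\Po_j$, and
$$\Tr\bigl(g(x)\,y\bigr)=\Tr\bigl(x^{q^j}\,\tilde g(y)\bigr).$$
Hence $\ker\tilde g=(\operatorname{im}g)^\perp$ and $|\ker\tilde g|=|\ker g|$. Let
$\nu(K)$ be the number of elements of $\Po_j$ whose kernel is exactly $K$. Then
$$w_j=\sum_{K\subset Z^\perp}|K|^t\,\nu(K).$$

By the interpolation property (2), the number of elements of $\Po_j$ vanishing on
$K$ is
$$\sum_{K'\supset K}\nu(K')=Q^{\max(j+1-\dim K,\,0)}.$$
By descending induction on $\dim K$, the number $\nu(K)$ depends only on
$\dim K$. Since $\dim Z^\perp=a-t$, the sum giving $w_j$ does not depend on $Z$.
\end{proof}

\end{document}
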